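\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Population inversion and the anti-symmetric ground state for any number of spin-orbit coupled bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work on two trapped, spin-orbit coupled bosons has found that repulsion between anti-aligned spins can make these same spin states the most populated ones in the ground state. We prove that this inversion exists for every particle number $N$ and calculate it exactly in the limit of strong spin-orbit coupling. For strong repulsion it sets in at a Raman coupling that solves an explicit algebraic equation and does not depend on $N$. Above this point the inversion reaches an $N$-independent fraction of its largest possible value, and every pair of atoms has a finite weight in the anti-symmetric spin state, although the spins are not entangled with each other. When the dispersion has a single minimum, we express the inversion through the energy of the trapped Lieb-Liniger gas. This shows that any non-zero repulsion produces an inversion for any $N$, provided the spin-orbit coupling is strong enough and the Raman coupling is suitably tuned.
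\end{abstract}

\section{Introduction}

Raman lasers can tie the momentum of a neutral atom to its internal state, and this synthetic spin-orbit coupling (SOC) is now a standard tool for ultracold gases \cite{Lin}. For weakly interacting bosons, mean-field theory predicts a stripe, a magnetised and a single minimum phase \cite{Li}. All three place every atom in the same orbital, which excludes anti-correlations between the spins of different atoms.

Few-particle systems in one dimension allow one to go further. Two trapped bosons were studied in Ref.~\cite{Zhu}, and spin models for infinite, spin-independent repulsion were derived to first and second order in the Raman coupling \cite{Cui,Guan}. Usui \textit{et al.}~\cite{Usui} diagonalised the two-boson problem numerically with repulsion between anti-aligned spins only. At strong Raman coupling they found an anti-symmetric (AS) ground state, in which the anti-aligned spin states are more populated than the aligned ones. For an SOC strength of $5$ in trap units this required an interaction strength above about $2$. They left open whether the inversion survives for more atoms. A later diagonalisation for three atoms again found an increased population of the unaligned states \cite{Usui3}, and we are not aware of a result on the inversion for larger $N$, or of an analytic one for any $N$. Interactions are essential here, since SOC alone generates no collective spin squeezing in a harmonic trap \cite{Hasan}.

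Here we settle the question for every $N$ at strong SOC, without expanding in the Raman coupling. We obtain the onset and the size of the inversion and the weight of the anti-symmetric spin state, and we show that the interaction threshold disappears in this limit. Three existing ideas enter the derivation. Strongly repulsive one-dimensional gases form spin chains \cite{Deuretzbacher,Volosniev}. For dilute lattice bosons with two dispersion minima, the competition between occupying one or both has been related to two-body scattering \cite{Kolezhuk}. Finally, in homogenisation theory first-order eigenvalue shifts are obtained from boundary layers \cite{Moskow}. The reduction needed for the present system is proved in full below.

Section~\ref{sec:formalism} defines the model and the observables. Section~\ref{sec:results} treats the regimes with two dispersion minima and with one, and Sec.~\ref{sec:conclusion} summarises. The two-body solution and the error estimates are collected in the Appendix.

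\section{Formalism}\label{sec:formalism}

In units $\hbar=m=\omega=1$, the Hamiltonian of Ref.~\cite{Usui} for $N\ge2$ bosons with anti-aligned interactions is
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\Big[\frac{p_j^2+x_j^2}{2}+kp_j\sigma_z^{(j)}+\frac\Omega2\sigma_x^{(j)}\Big]+H_{\rm int},\qquad
H_{\rm int}=g\sum_{i<j}\Pi_{ij}\,\delta(x_i-x_j).
\end{equation}
Here $k=k_{\rm soc}$, $g=g_{\uparrow\downarrow}>0$, and $\Pi_{ij}=(1-\sigma_z^{(i)}\sigma_z^{(j)})/2$ projects on anti-aligned spins. The contact interaction is defined through its quadratic form. For two spins we use the basis
\[
\ket{{\rm T}_\pm}=\frac{\ket{\uparrow\uparrow}\pm\ket{\downarrow\downarrow}}{\sqrt2},\qquad
\ket{\rm S}=\frac{\ket{\downarrow\uparrow}+\ket{\uparrow\downarrow}}{\sqrt2},\qquad
\ket{\rm A}=\frac{\ket{\downarrow\uparrow}-\ket{\uparrow\downarrow}}{\sqrt2}.
\]
Let $P_{\rm A}$ be the probability of finding a given pair in $\ket{\rm A}$. The difference between its anti-aligned and aligned populations is
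\begin{equation}
I_N=-\av{\sigma_z^{(1)}\sigma_z^{(2)}},
\end{equation}
and an inversion means $I_N>0$. For $N=2$ this is the quantity of Ref.~\cite{Usui}. If all atoms share one spinor orbital, then $I_N=-\av{\sigma_z}^2\le0$, so no mean-field state or mixture of such states is inverted. Since $\av{(\sum_j\sigma_z^{(j)})^2}=N-N(N-1)I_N$, every state obeys
\begin{equation}\label{eq:max}
I_N\le\frac1n,\qquad n=\begin{cases}N-1,&N\text{ even},\\ N,&N\text{ odd}.\end{cases}
\end{equation}

We measure the Raman coupling by $s=\Omega/\Omega_{\rm c}$, where $\Omega_{\rm c}=2k^2$. With $B=\sigma_z+is\sigma_y$ one has $B^\dagger B=1+s^2+2s\sigma_x$, and therefore
\begin{equation}\label{eq:square}
\tilde H\equiv H+\frac{Nk^2(1+s^2)}2=\frac12\sum_j\big(b_j^\dagger b_j+x_j^2\big)+H_{\rm int},\qquad b_j=p_j+kB^{(j)}.
\end{equation}
In the coordinate $y=kx$, and in units of $k^2$, the kinetic term is $h(p)=\frac12(p+B)^\dagger(p+B)$. Its lower band has energy and real eigenvector
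\begin{equation}
\epsilon(p)=\tfrac12\big(\sqrt{p^2+s^2}-1\big)^2,\qquad
u(p)=\big(\sin\tfrac\theta2,\,-\cos\tfrac\theta2\big)^{T},\qquad \cot\theta=p/s,\quad 0<\theta<\pi.
\end{equation}

For $s<1$ there are two minima, or valleys, at $p=\pm c$ with $c=\sqrt{1-s^2}$ and $\epsilon''(\pm c)=c^2$. The spinors $u_\pm=u(\pm c)$ have $\av{\sigma_z}=\mp c$. They form a non-orthogonal basis, with dual basis $\tilde u_\pm=\mp\sigma_zu_\pm/c$. The identity $(p+B)u=(1-\sqrt{p^2+s^2})\,\sigma_zu$ and its derivative give
\begin{equation}\label{eq:dual}
(\pm c+B)u_\pm=0,\qquad u_\pm+(\pm c+B)u'_\pm=c^2\tilde u_\pm .
\end{equation}
For $\tau\in\{+,-\}^N$ the states
\begin{equation}
Z_\tau=\bigotimes_j u_{\tau_j}e^{i\tau_jcy_j}
\end{equation}
are thus annihilated by every $b_j$. We write $Z_\tau^{(l)}$ and $\tilde Z_\tau^{(l)}$ when $u_{\tau_l}$ is replaced by $u'_{\tau_l}$ and $\tilde u_{\tau_l}$, respectively, and $Z_\chi=\sum_\tau\chi_\tau Z_\tau$ for linear combinations.

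\section{Results}\label{sec:results}

We let $k\to\infty$ at fixed $N$ and $s$. By strong repulsion we mean $g=\gamma k$ with any fixed $\gamma>0$. All statements hold for any choice of ground state if it is degenerate.

\subsection{Two minima $(\Omega<\Omega_{\rm c})$}

Let $t\in(0,2)$ be the positive root of $t^2(t+2)=16c^2$, and define
\begin{equation}\label{eq:K}
K=\frac{t^2(48+36t-4t^2+3t^3)}{(t^2+4t+8)(3t+4)(2-t)^2},\qquad
\beta=\frac{2c^3}{\gamma s^2},\qquad
\Delta=\frac{(4/s^2-1)\beta+K-1}{\sqrt{1+\beta^2}}.
\end{equation}

\noindent\textbf{Result 1.} \textit{Let $g=\gamma k$. The equation $\Delta=1$ has exactly one solution $s_*(\gamma)\in(0,1)$. For every $N\ge2$ the ground state satisfies}
\begin{equation}\label{eq:result1}
\lim_{k\to\infty}(I_N,P_{\rm A})=
\begin{cases}
(-c^2,\;0), & 0<s<s_*,\\[4pt]
\Big(\dfrac{c^2}{n},\;\dfrac{c^2}{4}\Big(1+\dfrac1n\Big)\Big), & s_*<s<1.
\end{cases}
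\end{equation}
\textit{In both cases the reduced density matrix of the $N$ spins approaches the set of fully separable states.}
\medskip

The derivation starts from two untrapped atoms at zero energy. In Appendix~\ref{app:two} we show that their envelope at large separation $r=y_2-y_1$ is $(r+L)\chi$, where the matrix $L$ acts on the two valley labels. For equal valleys it is the number $L_\parallel$, and on the labels $(-,+)$ and $(+,-)$ it is the block $L_\perp$, with
\begin{equation}\label{eq:L}
L_\parallel=\frac{s^2}{2c}\Big(\frac{4\beta}{s^2}+K-1\Big),\qquad
L_\perp=\begin{pmatrix}w&w\\ \bar w&\bar w\end{pmatrix},\qquad w=\frac{s^2}{2c}(\beta+i).
\end{equation}

For $N$ atoms, order the positions as $x_1<\dots<x_N$ and let
\begin{equation}\label{eq:F}
F\propto e^{-|x|^2/2c}\prod_{i<l}(x_l-x_i),\qquad E_F=cN^2/2,
\end{equation}
be the normalised ground state and energy of trapped free fermions of mass $1/c^2$. Appendix~\ref{app:chain} proves that the lowest $2^N$ eigenvalues of $\tilde H$ are $E_F+e_\mu/k+o(1/k)$. The $e_\mu$ are the eigenvalues of the valley chain
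\begin{equation}\label{eq:chain}
H_{\rm ch}=-\frac{c^2}{2}\sum_{j=1}^{N-1}J_j\,(L+L^\dagger)_{j,j+1},\qquad J_j>0 .
\end{equation}
It also proves that every ground state is within $o(1)$ in norm of $FZ_\chi$ for some normalised ground state $\chi$ of $H_{\rm ch}$.

Because the chain is open, the phase of $w$ can be removed by rotating successive sites about the $z$-axis. In terms of Pauli matrices $\hat\tau$ for the valley label, and up to a constant, this gives
\begin{equation}
H_{\rm ch}=-\frac{c^2|w|}{2}\sum_jJ_j\big(\hat\tau^x_j\hat\tau^x_{j+1}+\hat\tau^y_j\hat\tau^y_{j+1}+\Delta\,\hat\tau^z_j\hat\tau^z_{j+1}\big),
\end{equation}
where $\Delta=(L_\parallel-\re w)/|w|$ is the expression in Eq.~\eqref{eq:K}. Note that $\Delta>-1$ and that $M=\sum_j\hat\tau_j^z$ is conserved. For $\Delta>1$ each bond is minimised only by equal valleys, so that $|M|=N$ in the ground state.

For $|\Delta|<1$ we use a Perron-Frobenius argument of the kind given in Ref.~\cite{Affleck}. In the $\hat\tau^x$ basis the off-diagonal terms flip two neighbours, with amplitudes proportional to $-(1\pm\Delta)<0$. They connect all configurations with $\prod_j\hat\tau_j^x=1$, so this even sector has a unique lowest state. In the $\hat\tau^z$ basis the lowest state with given $M$ can be chosen non-negative. Adding its spin-flipped copy gives an even state of the same energy. Exactly one value of $|M|$ therefore minimises the energy, and by continuity it is the same for all $|\Delta|<1$. At $\Delta=0$ the chain maps to free fermions whose hopping matrix has a non-degenerate spectrum, symmetric about zero. The ground state is then half filled, so $|M|=0$ for even $N$ and $|M|=1$ for odd $N$.

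When the positions are traced out of $FZ_\chi$, terms with different $\tau$ oscillate and vanish as $k\to\infty$. What remains is the mixture of the product states $\bigotimes_ju_{\tau_j}$ with weights $|\chi_\tau|^2$, averaged over permutations, which is separable. Using $\av{\sigma_z}=\mp c$ and $|\av{{\rm A}|u_+u_-}|^2=c^2/2$, we obtain
\begin{equation}
I_N\to c^2\,\frac{N-M^2}{N(N-1)},\qquad P_{\rm A}\to\frac{c^2}{4}\,\frac{N^2-M^2}{N(N-1)}.
\end{equation}
These are the two lines of Eq.~\eqref{eq:result1} for $\Delta>1$ and $\Delta<1$.

It remains to locate $\Delta=1$. The difference $\Delta-1$ has the sign of
\[
(4/s^2-1)\beta-\sqrt{1+\beta^2}+K-1 .
\]
This expression increases with $\beta$, and $\beta$ decreases with both $s$ and $\gamma$. Furthermore $K$ increases with $t$, because $t^2/(t^2+4t+8)$ and $48+36t-4t^2+3t^3$ increase on $(0,2)$ while $(3t+4)(2-t)^2$ decreases. The expression therefore falls strictly from $+\infty$ to $-2$ as $s$ runs from $0$ to $1$. Its zero $s_*(\gamma)$ is unique and decreases with $\gamma$, which completes the proof of Result~1.

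The AS ground state is thus the state in which the atoms are shared as equally as possible between the valleys. Its inversion is the fraction $c^2$ of the maximum \eqref{eq:max}, and its anti-symmetric weight exceeds $c^2/4$ for every $N$. For two atoms the momenta switch from $\pm(ck,ck)$ to $\pm(ck,-ck)$ at $s_*$, while the concurrence tends to zero on both sides. This accounts for the change from centre-of-mass to relative momentum, and for the absence of spin-spin entanglement, reported in Ref.~\cite{Usui}.

For small $\gamma$ the boundary condition reduces to $3\beta-1=\sqrt{1+\beta^2}$, so $1-s_*^2\simeq(3\gamma/8)^{2/3}$. For large $\gamma$ it becomes $K=2$, so $s_*\to0.838$. The parameters $k=5$ and $g=10$ of Ref.~\cite{Usui} give $s_*\approx0.87$, or $\Omega\approx44$. The onset reported there lies somewhat lower, between $35$ and $42$, where tunnelling between the valleys is still appreciable.

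The imaginary part of $w$ acts as a Dzyaloshinskii-Moriya exchange between the valleys. It arises because the $\ket{\rm A}$ component must vanish at contact. A description by intra- and inter-valley contact couplings alone would omit it, replace $\sqrt{1+\beta^2}$ by $\beta$, and misplace the boundary.

\subsection{Single minimum $(\Omega>\Omega_{\rm c})$}

For $s>1$ the inverse effective mass is $\eta=1-1/s$. We write the ground state energy of the trapped Lieb-Liniger gas \cite{LL}, with Hamiltonian $\frac12\sum_j(p_j^2+x_j^2)+\lambda\sum_{i<j}\delta(x_i-x_j)$, as
\begin{equation}
\mathcal E(\lambda)=\frac N2+\frac{N(N-1)}2\,f_N(\lambda).
\end{equation}
The function $f_N$ is concave and increases from $0$ to $1$.
\medskip

\noindent\textbf{Result 2.} \textit{Let $s>1$ and $N\ge2$. For fixed $g>0$ and $\lambda=g/(2\eta^{3/4})$, the ground state satisfies}
\begin{equation}\label{eq:result2}
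\lim_{k\to\infty}k^2I_N=\frac{f_N(\lambda)-(s+\frac12)\lambda f_N'(\lambda)}{2s^2\sqrt\eta}
\;\ge\;\frac{1-4(2s+1)\sqrt N/\lambda}{2s^2\sqrt\eta}.
\end{equation}
\textit{For $g=\gamma k$ the limit equals $1/(2s^2\sqrt\eta)$.}
\medskip

To prove this, let $\ket0$ and $\ket1$ be the states $(\ket\uparrow\mp\ket\downarrow)/\sqrt2$ and set $a=\ket0\langle1|=(\sigma_z+i\sigma_y)/2$. Completing the square gives
\begin{equation}\label{eq:single}
H+\frac{N\Omega}2=\sum_j\Big[\frac{\eta p_j^2+x_j^2}2+2s\,d_j^\dagger d_j\Big]+H_{\rm int},\qquad d_j=ka_j+\frac{p_j}{2s}.
\end{equation}
We abbreviate $\delta_{ij}=\delta(x_i-x_j)$. Let $\phi_0$ and $E_\infty$ be the unique bosonic ground state and energy of $\frac12\sum_j(\eta p_j^2+x_j^2)+\frac g2\sum_{i<j}\delta_{ij}$. For $g=\gamma k$ the interaction is replaced by a hard core.

Take any smooth, symmetric $\phi$ of compact support, vanishing near the planes $x_i=x_j$ in the hard-core case. The trial state $\big(1-\sum_lp_la_l^\dagger/2sk\big)\phi\ket{0\dots0}$ is mapped by each $d_j$ to a state of norm $O(1/k)$. Since $\av{00|\Pi|00}=1/2$, the lowest eigenvalue of \eqref{eq:single} is at most $E_\infty+o(1)$.

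The ground states $\Psi$ therefore have bounded $\|\nabla\Psi\|$ and $\|x\Psi\|$, and $\|a_j\Psi\|=O(1/k)$. Any sequence of them has a subsequence converging in norm to some $\phi\ket{0\dots0}$. The norm on a plane $x_i=x_j$ obeys
\begin{equation}\label{eq:trace}
\|\Phi\|_{ij}^2\le C\|\Phi\|\,\|\nabla\Phi\|,
\end{equation}
so the contact values converge as well. For $g=\gamma k$ bounded energy forces $\phi$ to vanish there. By lower semicontinuity, the terms of \eqref{eq:single} without $d_j$ already contribute at least $E_\infty$ in the limit. Hence $\phi=\phi_0$ up to a phase, which we fix, and each term converges separately. In particular $d_j\Psi\to0$ and
\begin{equation}\label{eq:conv}
p_j\Psi\to p_j\phi_0\ket{0\dots0},\qquad ka_j\Psi\to-\frac{p_j\phi_0}{2s}\ket{0\dots0}
\end{equation}
in norm. For $g=\gamma k$ we also have $\av{H_{\rm int}}\to0$.

Two exact identities now determine $I_N$. The first is algebraic, and the second is the stationarity condition $\av{[H,\sigma_y^{(1)}\sigma_z^{(2)}]}=0$:
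\begin{align}
\av{\sigma_z^{(1)}\sigma_z^{(2)}+\sigma_y^{(1)}\sigma_y^{(2)}}&=4\re\av{a_1\Psi,a_2\Psi},\label{eq:id1}\\
\Omega\,\av{\sigma_z^{(1)}\sigma_z^{(2)}-\sigma_y^{(1)}\sigma_y^{(2)}}&=2k\av{p_1\sigma_x^{(1)}\sigma_z^{(2)}}-g\sum_{l\ge2}\av{\delta_{1l}\,\sigma_x^{(1)}\sigma_z^{(l)}\sigma_z^{(2)}}.\label{eq:id2}
\end{align}
Write $\av{\cdot}_0$ for averages in $\phi_0$. By Eq.~\eqref{eq:conv}, $k^2$ times \eqref{eq:id1} tends to $\av{p_1p_2}_0/s^2$. The first term on the right of \eqref{eq:id2} equals $4\re\av{p_1\sigma_x^{(1)}\Psi,ka_2\Psi}$ and tends to $2\av{p_1p_2}_0/s$. For fixed $g$ only $l=2$ survives in the last term, which tends to $+g\av{\delta_{12}}_0$. Therefore
\begin{equation}\label{eq:pp}
k^2I_N\to-\frac{\av{p_1p_2}_0}{s^2}-\frac{g\av{\delta_{12}}_0}{4s}.
\end{equation}

For $g=\gamma k$ the contact term is absent from the limit. Its spin operator exchanges the range and the kernel of $\Pi_{1l}$, so each summand is bounded by $2g\|\Pi_{1l}\Psi\|_{1l}\|\Psi\|_{1l}$. The first norm is $o(k^{-1/2})$ because $\av{H_{\rm int}}\to0$. The second is $O(k^{-1/2})$, because $\Pi_{1l}$, $a_1$ and $a_l$ have no common null vector and Eq.~\eqref{eq:trace} gives $\|a_j\Psi\|_{1l}^2=O(1/k)$.

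Rescaling lengths by $\eta^{1/4}$ turns the problem for $\phi_0$ into $\sqrt\eta$ times the Lieb-Liniger Hamiltonian with coupling $\lambda$. In these units the total momentum has variance $N/2$ and the interaction energy is $\lambda\mathcal E'$. The virial theorem gives $\sum_j\av{p_j^2}=\mathcal E-\frac32\lambda\mathcal E'$. In the original units this means
\[
\av{p_1p_2}_0=-\frac{f_N-\frac32\lambda f_N'}{2\sqrt\eta},\qquad g\av{\delta_{12}}_0=2\sqrt\eta\,\lambda f_N',
\]
while $\av{p_1p_2}_0=-1/(2\sqrt\eta)$ for hard cores. Inserting these into Eq.~\eqref{eq:pp} and using $s\eta=s-1$ yields both limits.

For the inequality we use $f_N(\lambda)\ge1-2\sqrt N/\lambda$, derived in Appendix~\ref{app:bound}. Concavity then gives
\[
\lambda f_N'(\lambda)\le2\big[f_N(\lambda)-f_N(\lambda/2)\big]\le2\big[f_N(\lambda)-1+4\sqrt N/\lambda\big].
\]
The numerator in Eq.~\eqref{eq:result2} is thus at least $1+2s(1-f_N)-4(2s+1)\sqrt N/\lambda$. Since $f_N\le1$, this proves Result~2.

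The ground state is consequently inverted at large $k$ whenever
\begin{equation}\label{eq:suff}
g>8(2s+1)\sqrt N\,(1-1/s)^{3/4}.
\end{equation}
For any $g>0$ and any $N$ this holds on an interval of $s$ just above $1$. The threshold seen in Ref.~\cite{Usui} is therefore an effect of finite $k$.

For two atoms the condition can be made sharp. There $f_2=2\nu$ with $\lambda=-2\sqrt2\,\Gamma(\frac12-\nu)/\Gamma(-\nu)$ and $0<\nu<\frac12$ \cite{Busch}. Taking the logarithmic derivative shows that the limit \eqref{eq:result2} is positive exactly when
\begin{equation}
\sum_{m=0}^\infty\frac{\nu}{(m+\frac12-\nu)(m+1-\nu)}>2s-1 .
\end{equation}
The left side increases from $0$ to $\infty$, so each $s>1$ has a single threshold.

The proof for fixed $g$ also allows a fixed repulsion $g'\ge0$ between aligned spins. The coupling for $\phi_0$ becomes $(g+g')/2$, and $g$ is replaced by $g-g'$ in Eq.~\eqref{eq:id2}. One then finds Eq.~\eqref{eq:result2} with $\lambda=(g+g')/(2\eta^{3/4})$ and with the factor $s+\frac12$ replaced by $\frac32+(s-1)(g-g')/(g+g')$. This factor is no larger, so the lower bound still holds, and even spin-independent repulsion produces an inversion.

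\section{Conclusion}\label{sec:conclusion}

We have shown that the population inversion of trapped spin-orbit coupled bosons exists for every particle number. For strong repulsion and large $k$ it is absent for $s<s_*(\gamma)$, equal to $(1-s^2)/n$ for $s_*<s<1$, and positive and of order $k^{-2}$ for $s>1$. The boundary $s_*$ is the same for all $N$. The intermediate range is the AS ground state, whose anti-symmetric weight per pair does not vanish with growing $N$. Just above $\Omega_{\rm c}$, arbitrarily weak repulsion suffices for an inversion.

These are limits at fixed $N$, and we have not determined how large $k$ must be for a given $N$. The thermodynamic limit at fixed $k$ remains open, as does the behaviour exactly at $s=s_*$ and $s=1$.

\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Two atoms at zero energy}\label{app:two}

Let $P$ be the total momentum and $q=-i\partial_r$, in the coordinates $y$. In the basis $({\rm T}_-,{\rm T}_+,{\rm S},{\rm A})$ the kinetic energy of two atoms is
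\begin{equation}
h_2(q)=\begin{pmatrix}e&P&0&0\\P&e&2s&0\\0&2s&e&2q\\0&0&2q&e\end{pmatrix},\qquad e=q^2+\frac{P^2}4+1+s^2 .
\end{equation}
Bose symmetry and the interaction $\gamma\Pi\delta(r)$ impose, at $r=0^+$,
\begin{equation}\label{eq:bc}
\psi_{\rm A}=0,\qquad \partial_r\psi_{{\rm T}_\pm}=0,\qquad \partial_r\psi_{\rm S}=\tfrac\gamma2\psi_{\rm S}.
\end{equation}
Since $\epsilon'(\pm c)=0$, differentiating a lower-band plane wave with respect to $q$ gives the free zero-energy solutions
\[
\ell_\tau=rZ_\tau-i\big(Z_\tau^{(2)}-Z_\tau^{(1)}\big).
\]
For each $\chi$ we now construct a solution of $h_2\psi=0$ on $r>0$ that obeys Eq.~\eqref{eq:bc} and has the form
\begin{equation}\label{eq:asym}
\psi_\chi=\ell_\chi+Z_{L\chi}+\text{terms decaying exponentially, together with their derivatives}.
\end{equation}

\textit{Opposite valleys.} Here $P=0$, and we label the two states by the sign of $q=\pm c$. In the components $({\rm T}_+,{\rm S},{\rm A})$,
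\[
\sqrt2\,Z_\pm=(s,-1,\pm c)\,e^{\pm icr},\qquad
\sqrt2\,\ell_\pm=\big[r(s,-1,\pm c)+i(\pm sc,0,-s^2)\big]e^{\pm icr}.
\]
Try $\psi=\sum_\pm(\chi_\pm\ell_\pm+z_\pm Z_\pm)$ and put $\Sigma=\chi_++\chi_-$. The three conditions \eqref{eq:bc} become
\[
c(z_+-z_-)=is^2\Sigma,\qquad s^3\Sigma+isc(z_+-z_-)=0,\qquad \Sigma+ic(z_+-z_-)=\tfrac\gamma2(z_++z_-).
\]
All three are solved by $z_\pm=(c^2/\gamma\pm is^2/2c)\Sigma$, which is the block $L_\perp$.

\textit{Equal valleys.} Here $P=\pm2c$ and $e=q^2+2$, so that
\[
\det h_2=q^2\mathcal N,\qquad \mathcal N=q^2(q^2+2)^2+16c^2,\qquad (h_2^{-1})_{\rm SS}=\frac{e(e^2-4c^2)}{q^2\mathcal N}.
\]
The only real pole is at $q=0$. It comes from the eigenvector $v(q)=u(\frac P2-q)\otimes u(\frac P2+q)$, whose eigenvalue is $c^2q^2+O(q^4)$. The overlap $\av{{\rm S}|v(q)}$ is even in $q$ and equals $\alpha=-s/\sqrt2$ at $q=0$. The singular part of $h_2^{-1}\ket{\rm S}$ is therefore $(\alpha/c^2)[v(0)/q^2+v'(0)/q]$.

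Let $G(r)$ be the Fourier transform of $h_2^{-1}\ket{\rm S}$, taken as a finite part at $q=0$. It is continuous and solves $h_2G=\ket{\rm S}\delta(r)$. Its $\ket{\rm A}$ component is odd. The other components are even, with derivative $-\frac12\ket{\rm S}$ at $0^+$. For $r>0$ it equals $-\alpha\ell/2c^2$ plus decaying terms. Hence
\[
\psi=-\frac{2c^2}{\alpha}G+L_\parallel v(0)
\]
has the form \eqref{eq:asym}, where the centre-of-mass plane wave is understood. It obeys Eq.~\eqref{eq:bc} if
\begin{equation}\label{eq:LR}
L_\parallel=\frac{4c^2}{s^2}\Big(\frac1\gamma+R\Big),\qquad
R=G_{\rm S}(0)=\int\frac{dq}{2\pi}\,\frac{(1-s^2/2c^2)(q^2+2)^2+2q^2+4+4s^2}{\mathcal N}.
\end{equation}
The integrand is $(h_2^{-1})_{\rm SS}-s^2/(2c^2q^2)$.

With $\kappa=\sqrt{t+2}$ one has $\kappa t=4c$ and $\mathcal N=|(iq+\kappa)(-q^2+i\kappa q+t)|^2$. The residue theorem gives
\[
\int\frac{dq}{2\pi}\,\frac{\{q^4,\;q^2,\;1\}}{\mathcal N}=\frac{\{2t^2+2t,\;t,\;2\}}{8c(3t+4)},
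\]
and so
\[
R=\frac{t^2+4t+8+4s^2-(s^2/2c^2)(t^2+3t+4)}{4c(3t+4)}.
\]
Using $16c^2=t^2(t+2)$ and $16s^2=(2-t)(t^2+4t+8)$, we find
\[
1+\frac{8c^3R}{s^4}=\frac{c^2}{s^2(3t+4)}\Big[4-3t+\frac{32+48t}{4-t^2}\Big]=K .
\]
This turns Eq.~\eqref{eq:LR} into the value of $L_\parallel$ in Eq.~\eqref{eq:L}.

\subsection{Reduction to the valley chain}\label{app:chain}

Constants below may depend on $N$, $s$ and $\gamma$, but not on $k$. Let $W$ be the sector $x_1<\dots<x_N$. Write $r_j=x_{j+1}-x_j$, and let $W_j$ be the face $r_j=0$. The norm $\|\cdot\|_j$ on $W_j$ integrates over the $N-1$ distinct positions. Bosonic states correspond to functions on $W$ whose $\ket{\rm A}$ component for the pair $(j,j+1)$ vanishes on $W_j$, and we call these admissible. Normalising on $W$, the quadratic form of $\tilde H$ is
\[
Q[\Phi]=Q_0[\Phi]+\frac{\gamma k}2\sum_j\|\Pi_{j,j+1}\Phi\|_j^2,\qquad
Q_0[\Phi]=\frac12\sum_l\big(\|b_l\Phi\|^2+\|x_l\Phi\|^2\big).
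\]
We write $\mathcal Q$ and $\mathcal Q_0$ for these forms with $E_F\|\Phi\|^2$ subtracted. Integration by parts gives
\begin{equation}\label{eq:green}
\frac12\sum_l\av{b_l\Phi,b_l\Theta}=\frac12\sum_l\av{\Phi,b_l^\dagger b_l\Theta}-\sum_j\av{\Phi,D_j\Theta}_j,\qquad D_j=\frac i2(b_{j+1}-b_j).
\end{equation}

\textit{Uniform bounds.} Any $\Phi$ can be written uniquely as $\sum_\tau\phi_\tau(x)Z_\tau$, and then $b_l\Phi=\sum_\tau(p_l\phi_\tau)Z_\tau$. This change of basis and its inverse are bounded uniformly in $x$ and $k$. Hence $Q_0[\Phi]$ controls $\|\nabla\phi\|^2+\|x\phi\|^2$, and by the uncertainty relation also $\|\phi\|^2$. Translating $x_{j+1},\dots,x_N$ to the right stays inside $W$. Integrating the derivative of $|\phi|^2$ in this direction gives Eq.~\eqref{eq:trace} for $\phi$ on every plane of constant $r_j$. Thus
\begin{equation}\label{eq:coerc}
\|\Phi\|^2+\sup_{\rho\ge0}\int_{W\cap\{r_j=\rho\}}|\Phi|^2\le C\,Q_0[\Phi].
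\end{equation}

\textit{The gap.} Suppose $Q[\Phi_k]$ stays bounded as $k\to\infty$. Along a subsequence the envelopes converge to some $\phi$, in norm on $W$ and on every face, with weakly convergent gradients. The Riemann-Lebesgue lemma gives $\|\Phi_k\|^2\to\sum_\tau\|\phi_\tau\|^2$.

For smooth $f_\tau$ of compact support in $W$, put $X=\sum_\tau f_\tau\tilde Z_\tau^{(l)}$. Then $\|X\|^2\to c^{-2}\sum_\tau\|f_\tau\|^2$. In $\av{X,b_l\Phi_k}$ the duality of $\tilde u_\pm$ and $u_\pm$ removes all oscillations in $x_l$. Moving $p_l$ onto $f_\tau$ then shows that this product tends to $\sum_\tau\av{f_\tau,p_l\phi_\tau}$. By the Cauchy-Schwarz inequality,
\[
\liminf Q[\Phi_k]\ge\frac12\sum_\tau\big(c^2\|\nabla\phi_\tau\|^2+\|x\phi_\tau\|^2\big).
\]

Bounded energy also requires $\|\Pi_{j,j+1}\Phi_k\|_j\to0$. Call a set of labels with given $\tau_j+\tau_{j+1}$ and given remaining $\tau_l$ a block. Different blocks oscillate differently along $W_j$ and become orthogonal. Within a block, $\Pi\,u_\pm\otimes u_\pm=-s\ket{\rm S}/\sqrt2$ is non-zero, and the two vectors $\Pi\,u_\mp\otimes u_\pm=(-\ket{\rm S}\pm c\ket{\rm A})/\sqrt2$ are linearly independent. Hence every $\phi_\tau$ vanishes on every face.

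The limiting problem is thus $2^N$ copies of the free-fermion problem, with ground state $F$ and gap $c$. The span of the lowest $2^N+1$ eigenstates of $\tilde H$ contains a normalised state whose envelopes are all orthogonal to $F$. Applying the above to it gives
\begin{equation}\label{eq:gap}
\liminf_{k\to\infty}E_{2^N+1}\ge E_F+c .
\end{equation}

\textit{Trial states.} Take $|\chi|=1$. Let $U_\tau(\xi)$ be the second-order Taylor polynomial of $\bigotimes_ju(\tau_jc+\xi_j)$, and set
\[
\Psi^0=\sum_\tau\chi_\tau e^{ick\tau\cdot x}U_\tau(p/k)F=FZ_\chi+\frac1k\sum_l(p_lF)Z_\chi^{(l)}+\frac{Y}{k^2},
\]
which defines $Y$. The real polynomial $\sum_jh^{(j)}(\tau_jc+\xi_j)U_\tau(\xi)$ equals $\frac12c^2|\xi|^2U_\tau(0)$ plus terms of degree at least three. Therefore
\begin{equation}\label{eq:res}
\mathcal R\equiv\Big[\frac12\sum_l(b_l^\dagger b_l+x_l^2)-E_F\Big]\Psi^0=\frac ik\sum_\tau\chi_\tau e^{ick\tau\cdot x}V_\tau(x)+O(k^{-2}).
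\end{equation}
The $V_\tau$ have Gaussian decay. They are real, because every term of order $1/k$ contains an odd number of momenta.

The function $F_j=F/r_j$ is smooth and vanishes on all faces except $W_j$. Let $\ell_j$ and $\psi_j$ be obtained from $Z_\chi$ by replacing the factor for the pair $(j,j+1)$ with the two-body solutions $\ell$ and $\psi$ of Eq.~\eqref{eq:asym}. Their difference $\zeta_j=\psi_j-\ell_j$ satisfies, for some $\kappa_0>0$,
\[
\sum_lb_l^\dagger b_l\zeta_j=0,\qquad|\zeta_j|\le C,\qquad|b_l\zeta_j|\le Cke^{-\kappa_0kr_j}.
\]
Our trial state is
\[
\Psi_\chi=\Psi^0+\Psi^1,\qquad\Psi^1=\frac1k\sum_jF_j\zeta_j-\frac{Y}{k^2}.
\]
It obeys $Q_0[\Psi^1]=O(1/k)$, $\|\Psi_\chi-FZ_\chi\|=O(1/k)$ and $\|\Psi_\chi\|\to1$.

On $W_j$ we have $F=0$ and $p_{j+1}F=-p_jF=-iF_j$, while all other $p_lF$ vanish. Writing a dot for $D_j/k$, we obtain on this face
\begin{equation}\label{eq:face}
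\Psi_\chi=\frac{F_j\psi_j}{k},\qquad\Psi^1=\frac{F_j\zeta_j}{k}+O(k^{-2}),\qquad D_j\Psi^0=F_j\dot\ell_j+O(k^{-1}).
\end{equation}
The first relation is exact, so $\Psi_\chi$ is admissible.

\textit{The residual.} For any $\Phi$, Eqs.~\eqref{eq:green} and \eqref{eq:face} give
\begin{equation}\label{eq:q0}
\mathcal Q_0(\Phi,\Psi^0)=\av{\Phi,\mathcal R}-\sum_j\av{\Phi,F_j\dot\ell_j}_j+O(k^{-1})\sum_j\|\Phi\|_j .
\end{equation}
For $\Psi^1$ we use
\[
\av{b_l\Phi,b_l(F_j\zeta_j)}=\av{b_l(F_j\Phi),b_l\zeta_j}+\av{b_l\Phi,(p_lF_j)\zeta_j}-\av{(p_lF_j)\Phi,b_l\zeta_j}.
\]
The last two terms are $O(Q_0[\Phi]^{1/2})$. For the final one, apply Eq.~\eqref{eq:coerc} on each plane of constant $r_j$ and note that $ke^{-\kappa_0kr_j}$ has a bounded integral. Summed over $l$, the first term reduces by Eq.~\eqref{eq:green} to a boundary term on $W_j$ alone. The remaining parts of $\mathcal Q_0(\Phi,\Psi^1)$ are $O(k^{-1})Q_0[\Phi]^{1/2}$. Adding Eq.~\eqref{eq:q0}, we find
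\begin{equation}\label{eq:q1}
\mathcal Q_0(\Phi,\Psi_\chi)=-\sum_j\av{\Phi,F_j\dot\psi_j}_j+O(k^{-1})\,Q_0[\Phi]^{1/2}.
\end{equation}

The matrix $B^{(j+1)}-B^{(j)}$ maps symmetric pair states to multiples of $\ket{\rm A}$. By Eq.~\eqref{eq:bc}, the spin-symmetric part of $\dot\psi_j$ on $W_j$ is therefore $\frac\gamma2\Pi_{j,j+1}\psi_j$. For admissible $\Phi$ the boundary term in Eq.~\eqref{eq:q1} then cancels the contact interaction, and
\begin{equation}\label{eq:small}
|\mathcal Q(\Phi,\Psi_\chi)|\le Ck^{-1}Q[\Phi]^{1/2}.
\end{equation}

\textit{The energy.} We split the real number $\mathcal Q_0[\Psi_\chi]$ as $\re\mathcal Q_0(\Psi_\chi,\Psi^0)+\re\mathcal Q_0(\Psi^1,\Psi_\chi)$ and apply Eqs.~\eqref{eq:q0} and \eqref{eq:q1} to the two parts. Adding the contact energy $\sum_j\av{\Psi_\chi,F_j\dot\psi_j}_j$ and using Eq.~\eqref{eq:face} gives
\begin{equation}
\mathcal Q[\Psi_\chi]=\re\av{\Psi_\chi,\mathcal R}+\frac1k\sum_j\int_{W_j}F_j^2\,\re\big(\ell_j^\dagger\dot\psi_j-\dot\ell_j^\dagger\psi_j\big)+O(k^{-3/2}).
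\end{equation}
The first term is $o(1/k)$: by Eq.~\eqref{eq:res}, its leading contributions are imaginary for equal $\tau$ and oscillate otherwise. In the integral, products of different blocks also oscillate and contribute $o(1)$.

Within a block the bracket is the Wronskian of two solutions of $h_2\psi=0$,
\[
\ell^\dagger\partial_r\psi-(\partial_r\ell)^\dagger\psi+i\ell^\dagger(\sigma_z^{(2)}-\sigma_z^{(1)})\psi .
\]
It is independent of $r$, so we evaluate it at $r\to\infty$ with Eq.~\eqref{eq:asym}. The Wronskian of $\ell$ with itself is imaginary, and $\dot Z=0$. Equation~\eqref{eq:dual} gives $\dot\ell_\tau=\frac12c^2(\tilde Z_\tau^{(1)}+\tilde Z_\tau^{(2)})$, so that $\dot\ell_\tau^\dagger Z_{\tau'}$ equals $c^2$ for $\tau=\tau'$ and vanishes for different labels in the same block. The real part of the Wronskian is thus $-c^2\re(\chi^\dagger L\chi)$. Uniformly in $\chi$,
\begin{equation}\label{eq:energy}
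\mathcal Q[\Psi_\chi]=\frac1k\av{\chi,H_{\rm ch}\chi}+o(1/k),\qquad J_j=\|F_j\|_j^2 .
\end{equation}

\textit{The spectrum.} Let $\mathcal P$ project on the lowest $2^N$ eigenstates, and put $\Phi=(1-\mathcal P)\Psi_\chi$. By Eq.~\eqref{eq:gap}, for large $k$,
\[
Q[\Phi]\le C\mathcal Q[\Phi]=C\mathcal Q(\Phi,\Psi_\chi).
\]
Equation~\eqref{eq:small} then gives $Q[\Phi]=O(k^{-2})$. The linear map $\chi\mapsto\mathcal P\Psi_\chi$ is therefore asymptotically isometric and onto the range of $\mathcal P$, and Eq.~\eqref{eq:energy} also holds for $\mathcal P\Psi_\chi$. The min-max principle yields the eigenvalues $E_F+e_\mu/k+o(1/k)$. Since $H_{\rm ch}$ is a finite matrix independent of $k$, the vector $\chi$ that represents a ground state of $\tilde H$ approaches the ground space of $H_{\rm ch}$. This proves both statements made at Eq.~\eqref{eq:chain}.

\subsection{A lower bound on the Lieb-Liniger energy}\label{app:bound}

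Let $\phi$ be the Lieb-Liniger ground state, normalised on $W$, so that $2\mathcal E=\|\nabla\phi\|^2+\|x\phi\|^2+\lambda\sum_j\|\phi\|_j^2$. Set $\rho=2/\lambda$ and $z=x+\rho\xi$ with $\xi_j=j-(N+1)/2$. The shifted fermion state $\Theta=e^{-|z|^2/2}\prod_{i<l}(z_l-z_i)$ is positive on the closure of $W$ and solves $(-\nabla^2+|z|^2)\Theta=N^2\Theta$. Integration by parts gives
\[
\|\nabla\phi\|^2+\|z\phi\|^2-N^2=\|\Theta\nabla(\phi/\Theta)\|^2-\sum_j\int_{W_j}|\phi|^2(\partial_{j+1}-\partial_j)\ln\Theta .
\]
On $W_j$,
\[
(\partial_{j+1}-\partial_j)\ln\Theta=\frac2\rho-\rho-\sum_{l\ne j,j+1}\frac{\rho}{(z_{j+1}-z_l)(z_j-z_l)}\le\lambda .
\]
Together with $\|z\phi\|\le\|x\phi\|+\rho|\xi|$ this yields $N\le\sqrt{2\mathcal E}+\rho|\xi|$, and hence $2\mathcal E\ge N^2-2N\rho|\xi|$. Since $|\xi|^2=N(N^2-1)/12$,
\[
1-f_N(\lambda)\le\frac2\lambda\sqrt{\frac{N(N+1)}{3(N-1)}}\le\frac{2\sqrt N}{\lambda}.
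\]

\end{document}
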